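\documentclass[11pt]{amsart}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Sharp boundary Schauder estimates]
{Sharp boundary Schauder estimates for the complex Monge--Amp\`ere equation}
\author{Claude}
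\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize global $C^{2,\alpha}$ regularity in the Dirichlet problem
for the complex Monge--Amp\`ere equation with a positive $C^\alpha$
right-hand side. The boundary and the boundary values are only
$C^{2,\alpha}$, and the domain need not be pseudoconvex. A continuous
solution is $C^{2,\alpha}$ up to the boundary if and only if, near the
boundary, it lies between two strictly plurisubharmonic $C^2$ functions
with the same boundary values. This always holds for zero boundary values
on a strongly pseudoconvex domain. It also holds on any domain with a
subsolution, if the data have third order expansions along the complex
tangent spaces. For Dini continuous data we obtain $C^2$ solutions.
The main step is a two-point maximum principle along Heisenberg
translations, applied at a scale determined by the maximum of the Hessian.
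\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\Subset\CC^n$, $n\ge2$, be a domain. This paper determines when
the solution of the Dirichlet problem
\begin{equation}\label{eq:DP}
 \begin{cases}
  \det(u_{i\bar j})=f&\text{in }\Omega,\\
  u=\varphi&\text{on }\partial\Omega,
 \end{cases}
 \qquad u\in\PSH(\Omega)\cap C^0(\bar\Omega),
\end{equation}
belongs to $C^{2,\alpha}(\bar\Omega)$. The function $f$ is continuous and
positive on $\bar\Omega$. The equation is taken in the sense of
Bedford--Taylor, normalized to agree with the pointwise equation for $C^2$
functions. By their comparison principle \cite[Theorem~A]{BT}, there is at
most one solution.

On strongly pseudoconvex domains, a solution exists by \cite{BT}, and
Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS} showed that it is smooth
when the data are smooth. Guan \cite{Guan} obtained smooth solutions on
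arbitrary smooth domains which carry a subsolution.

For the real Monge--Amp\`ere equation with a H\"older right-hand side,
Trudinger--Wang \cite{TW} proved the global $C^{2,\alpha}$ estimate for
$C^3$ boundary data on uniformly convex domains. Examples of Wang
\cite{XW} show that $C^{2,1}$ data do not suffice in general. Savin
\cite{Savin} identified the obstruction: $C^{2,\alpha}$ data are enough
if the solution separates quadratically from its tangent planes along the
boundary. His proof uses the convexity of sections. For real Hessian
equations with $C^3$ boundary data, see Lyu \cite{Lyu}.

In the complex case, Li--Wang--Zheng \cite{LWZ} proved the $C^{2,\alpha}$
estimate on closed K\"ahler manifolds. Miao--Shen obtained $C^2$ solutions
there for Dini continuous densities; see the account in \cite{Sey}.
Hung--Liu--Trudinger \cite{HLT2} proved an interior estimate of Pogorelov
type for such densities. For the Dirichlet problem, Huang--Zhang
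\cite[Theorem~1.1]{HZ} established the analogue of the Trudinger--Wang
theorem: if $\Omega$ is strongly pseudoconvex, $\partial\Omega$ and
$\varphi$ are $C^3$, and $f\in C^\alpha(\bar\Omega)$, then
$u\in C^{2,\alpha}(\bar\Omega)$. Their proof uses third derivatives of the
boundary even when $\varphi=0$.

Our main result is a global complex analogue of Savin's theorem. It
assumes only the regularity required by the linear Schauder theory, and no
pseudoconvexity. Call $v\in C^2(\bar\Omega)$ a \emph{barrier} if
\[
 v=\varphi\quad\text{and}\quad(v_{i\bar j})>0\qquad\text{on }\partial\Omega .
\]
No condition is placed on the determinant of a barrier.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, let $\Omega\Subset\CC^n$ be a domain with $C^{2,\alpha}$
boundary, let $\varphi\in C^{2,\alpha}(\bar\Omega)$, and let
$f\in C^\alpha(\bar\Omega)$ be positive. A solution $u$ of \eqref{eq:DP}
belongs to $C^{2,\alpha}(\bar\Omega)$ if and only if there are barriers
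$\underline v,\overline v$ such that
\begin{equation}\label{eq:trap}
 \underline v\le u\le\overline v\qquad\text{near }\partial\Omega .
\end{equation}
In that case $\|u\|_{C^{2,\alpha}(\bar\Omega)}\le C$. The constant depends
only on $\alpha$, $\Omega$, $\|\varphi\|_{C^{2,\alpha}}$,
$\|\log f\|_{C^\alpha}$ and a number $\delta>0$ with the following
property: within distance $\delta$ of $\partial\Omega$, \eqref{eq:trap}
holds, and both barriers have $C^2$ norm at most $1/\delta$ and complex
Hessian at least $\delta I$.
\end{theorem}

\begin{corollary}\label{cor:zero}
Let $\Omega,\varphi,f$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Problem \eqref{eq:DP} has a solution in $C^{2,\alpha}(\bar\Omega)$ if
and only if there are plurisubharmonic barriers $\underline v,\overline v$
with $\det(\overline v_{i\bar j})\le f\le\det(\underline v_{i\bar j})$ in
$\Omega$.
\item If $\Omega$ is strongly pseudoconvex and $\varphi=0$, then
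\eqref{eq:DP} has a solution, and
$\|u\|_{C^{2,\alpha}(\bar\Omega)}\le C(\alpha,\Omega,\|\log f\|_{C^\alpha})$.
\end{enumerate}
\end{corollary}

The assumptions on $\Omega$ in (2) are necessary. Indeed, if a $C^2$ domain
carries a solution $u\in C^{2,\alpha}(\bar\Omega)$ with $\varphi=0$, then
$u$ is a strictly plurisubharmonic defining function by the Hopf lemma.

We next give an explicit condition which produces the upper barrier. Let
$\rho\in C^{2,\alpha}(\CC^n)$ be a defining function, negative in $\Omega$,
and extend $\varphi$ to $\CC^n$ in the same class. Let $H_p$ be the complex
tangent space at $p\in\partial\Omega$. Define $\kappa\in[0,\infty]$ as the
infimum of the numbers $\kappa'$ for which there is $r>0$ such that, for
every $p\in\partial\Omega$,
\begin{equation}\label{eq:kappa}
 |\rho(p+\xi)-P_p(\xi)|+|\varphi(p+\xi)-\tilde P_p(\xi)|\le\kappa'|\xi|^3
 \qquad(\xi\in H_p,\ |\xi|\le r)
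\end{equation}
with some real polynomials $P_p,\tilde P_p$ of degree at most three. Thus
$\kappa<\infty$ for $C^{2,1}$ data and $\kappa=0$ for $C^3$ data. Since only
complex tangential directions occur, $\kappa$ can also vanish for data that
are no better than $C^{2,\alpha}$; see Example~\ref{ex:rough}.

\begin{theorem}\label{thm:existence}
Let $\Omega,\varphi,f$ be as in Theorem~\ref{thm:main}. Suppose that there
is a plurisubharmonic $v\in C^2(\bar\Omega)$ with $\det(v_{i\bar j})\ge f$
in $\Omega$ and $v=\varphi$ on $\partial\Omega$. There is a constant $C_*$,
depending only on $\rho,\varphi,v$, such that \eqref{eq:DP} has a solution
in $C^{2,\alpha}(\bar\Omega)$ whenever
\begin{equation}\label{eq:threshold}
 \min_{\bar\Omega}f>C_*\kappa^2 .
\end{equation}
In particular, this is so if $\kappa=0$. If $\Omega$ is strongly
pseudoconvex, then $v$ always exists, and $C_*$ depends only on $\rho$ and
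an upper bound for $\|\varphi\|_{C^2}$.
\end{theorem}

The case $\kappa=0$ contains the regularity and existence statements of
\cite[Theorems~1.1 and~1.2]{HZ}, and extends Guan's theorem to H\"older
right-hand sides. Condition \eqref{eq:threshold} is sharp up to the value
of $C_*$, already on a ball; see Example~\ref{ex:sharp}. Finally, H\"older
continuity can be weakened.

\begin{theorem}\label{thm:dini}
Theorems~\ref{thm:main} and~\ref{thm:existence} and
Corollary~\ref{cor:zero} remain true if $f$, $D^2\rho$ and $D^2\varphi$ are
only Dini continuous, with $C^2(\bar\Omega)$ in place of
$C^{2,\alpha}(\bar\Omega)$ in the conclusions. The constants then depend on
the Dini modulus.
\end{theorem}

The difficulty lies in the boundary second derivatives. We can
differentiate neither the equation nor the second derivatives of the
boundary data, and the sections of $u$ need not be convex. Let $M$ be the
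maximum of $|D^2u|$, and let $M_0$ measure the quadratic growth of $u$ away
from its tangent planes at boundary points. We show that $M_0=o(M)$ as
$M\to\infty$.

To do so, we magnify a boundary box of complex tangential size $R$ and
complex normal size $R^2$, where $(1+M)R^2$ is a large fixed number
$\Lambda$. The rescaled solution has a gradient bound independent of
$\Lambda$, and the rescaled problem is almost invariant under a Heisenberg
group. A two-point maximum principle transfers this invariance to the
solution. The essential point is that $\Lambda$ enters only through terms
containing the modulus of continuity of the data at scale $R$, and these
tend to zero. The solution is then close to a function of one variable,
which the equation forces to be almost linear. This gives
$M_0\le C(1+M)/\Lambda$. A three-point maximum principle gives
$M\le C(1+M_0)$, and the two inequalities bound $M$.

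Two-point arguments of this kind go back to Ishii--Lions \cite{IL}. The
comparison of a solution with its images under holomorphic automorphisms
comes from \cite{BT}, and the use of the difference between the solution
and a subsolution as a barrier comes from \cite{Guan}. The three-point
method for Dini right-hand sides is due to Hung--Liu--Trudinger
\cite{HLT1,HLT2}, who used it for interior estimates. We prove the global
version that we need. No result of \cite{HZ} or \cite{LWZ} is used.

Section~\ref{sec:prelim} treats subsolutions, the complex tangential
Hessian and uniformly elliptic equations. Section~\ref{sec:boundary} proves
the gradient and boundary estimates, and Section~\ref{sec:global} bounds
the Hessian. The main results and the examples are in
Section~\ref{sec:proofs}.

\section{Barriers and auxiliary estimates}\label{sec:prelim}

In this section, we regularize subsolutions, bound the complex tangential
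Hessian from below under \eqref{eq:threshold}, and collect the elliptic
estimates used later.

We write $z_j=x_j+iy_j$, $z'=(z_1,\dots,z_{n-1})$ and
$\hat z=(z',y_n)\in\RR^{2n-1}$. The symbol $D$ stands for real derivatives,
$d$ for the distance to $\partial\Omega$, and $\ddb w$ for the matrix
$(w_{i\bar j})$. Thus $\Delta w=4\tr\ddb w$ and
\begin{equation}\label{eq:levi}
 4\,\ddb w(\xi,\bar\xi)=D^2w(\xi,\xi)+D^2w(i\xi,i\xi).
\end{equation}

We treat the H\"older and Dini cases together. Let $\omega$ be a
continuous, concave, nondecreasing function with $\omega(0)=0$ and
$\int_0^1\omega(t)\,dt/t<\infty$, which is a modulus of continuity for
$D^2\rho$, $D^2\varphi$ and $f$. After replacing $\omega$ by a large
multiple of $t+t^{-1}\int_0^t\omega$, we may assume that
$\omega\in C^1(0,\infty)$, that $\omega(t)\ge t$, and that
\begin{equation}\label{eq:ratio}
 f(z)\le\bigl(1+\omega(|z-\zeta|)\bigr)f(\zeta)\qquad(z,\zeta\in\bar\Omega).
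\end{equation}
We often use that $\omega(t)/t$ is nonincreasing. The class $C^{2,\omega}$
consists of the functions whose second derivatives have modulus $C\omega$.

\subsection{Barriers and subsolutions}

If $w\in C^2(\bar\Omega)$ equals $\varphi$ on $\partial\Omega$, then
$D(w-\varphi)=\gamma_wD\rho$ on $\partial\Omega$ for a continuous function
$\gamma_w$. Tangential differentiation gives
\begin{equation}\label{eq:tangential}
 \ddb w=\ddb\varphi+\gamma_w(p)\,\ddb\rho\qquad\text{on }H_p .
\end{equation}
If $w_1\le w\le w_2$ near $\partial\Omega$ for three such functions, then
$\gamma_{w_1}\ge\gamma_w\ge\gamma_{w_2}$. Hence
\begin{equation}\label{eq:convex}
 \ddb w|_{H_p}\text{ is a convex combination of }
 \ddb w_1|_{H_p}\text{ and }\ddb w_2|_{H_p}.
\end{equation}
Every subharmonic $w\in C^0(\bar\Omega)$ with boundary values $\varphi$
satisfies
\begin{equation}\label{eq:upper}
 w\le\varphi+C|\rho|,\qquad C=C(\rho,\|\varphi\|_{C^2}).
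\end{equation}
This follows from $w\le\max_{\partial\Omega}\varphi$ and comparison, in a
collar, with the superharmonic function $\varphi+A(1-e^{K\rho})$, where
first $K$ and then $A$ are large.

\begin{lemma}\label{lem:sub}
Let $v\in\PSH(\Omega)\cap C^0(\bar\Omega)$ satisfy $\det\ddb v\ge f$ in the
Bedford--Taylor sense and $v=\varphi$ on $\partial\Omega$. Suppose that
$v\ge\underline v$ near $\partial\Omega$ for a barrier $\underline v$. Then
there is a plurisubharmonic $\underline u\in C^{2,\omega}(\bar\Omega)$ with
$\det\ddb\underline u\ge f$ and $\underline u=\varphi$ on $\partial\Omega$.
Near $\partial\Omega$, it lies above a barrier which depends only on
$\rho,\varphi,\underline v$.
\end{lemma}

\begin{proof}
By \eqref{eq:tangential}, there is a smooth function $g$ such that
$g>\gamma_{\underline v}$ on $\partial\Omega$ and $\ddb(\varphi+g\rho)>0$ on
each $H_p$. Then $v_1=\varphi+g\rho+K\rho^2$ is a barrier for all
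$K\ge K_0$, and $g,K_0$ do not depend on $f$. Take $K\ge K_0$ large and then
$a>0$ small. On $\{-2a\le\rho<0\}$ we then have $\ddb v_1>0$,
$\det\ddb v_1\ge f$ and $v_1<\underline v\le v$.

Let $\bar\Omega\subset\{|z|<L\}$. For small $\eps>0$, the function
$v+\eps(|z|^2-L^2)$ is larger than $v_1$ on $\{\rho=-a\}$. It is smaller
than $v_1$ on $\{\rho=-a'\}$ for some $a'\in(0,a)$. For a standard mollifier
$\eta$, we have $(\det\ddb(v*\eta))^{1/n}\ge f^{1/n}*\eta$; see
\cite[Section~5]{BT} and \cite[Section~3]{Blocki}. If the support of $\eta$
is small, then $v_2=v*\eta+\eps(|z|^2-L^2)$ satisfies the same two strict
inequalities. By Minkowski's determinant inequality, $\det\ddb v_2\ge f$ on
$\{\rho\le-a'\}$.

Let $\underline u$ equal $v_1$ on $\{\rho\ge-a'\}$, equal $v_2$ on
$\{\rho\le-a\}$, and equal a regularized maximum of $v_1,v_2$ with small
parameter in between. There $\ddb\underline u$ dominates a convex
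combination of $\ddb v_1$ and $\ddb v_2$, so $\det\ddb\underline u\ge f$.
\end{proof}

\subsection{Normal coordinates and the complex tangential Hessian}

Fix $p\in\partial\Omega$. After a translation and a unitary map, $p=0$ and
the inner normal is $\partial_{x_n}$. The boundary is then a graph over the
$\hat z$ variables. Every real quadratic form in $\hat z$ can be written as
\begin{equation}\label{eq:split}
 \cL(z')+\re q_0(z',iy_n),
\end{equation}
where $\cL$ is a Hermitian form and $q_0$ is a homogeneous holomorphic
quadratic polynomial on $\CC^n$. Apply this to the quadratic part of the
graph function, and take $z_n-q_0(z)$ as the new last coordinate. In these
\emph{normal coordinates},
\begin{equation}\label{eq:graph}
 \Omega=\{x_n>h(\hat z)\},\qquad h(0)=0,\quad Dh(0)=0,\qquad
 |D^2(h-\cL)|\le C\omega(|\hat z|)
\end{equation}
in a ball of fixed radius. All bounds are uniform in $p$. The form $\cL$ is
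the restriction of $\ddb\rho/|D\rho|$ to $H_p$, and it may have any
signature. We write $\cL(z',a)=\sum\cL_{j\bar k}z_j\bar a_k$.

The next proposition is needed only for Theorem~\ref{thm:existence}. Its
comparison function is modeled on those of \cite{CKNS,Guan}. For $C^3$ data
on strongly pseudoconvex domains, the conclusion is in
\cite[Section~2.3]{HZ}; for real analogues, see \cite{XW,Savin}.

\begin{proposition}\label{prop:tangential}
Let $\underline v$ be a barrier. There is
$C_*=C_*(\rho,\varphi,\underline v)$ such that for each
$\lambda>C_*\kappa^2$ there is $\delta>0$ with the following property. If
$u\in C^2(\bar\Omega)$ is plurisubharmonic, $\det\ddb u\ge\lambda$,
$u=\varphi$ on $\partial\Omega$ and $u\ge\underline v$ near
$\partial\Omega$, then
\begin{equation}\label{eq:nondeg}
 \ddb u(p)\ge\delta I\quad\text{on }H_p,\qquad p\in\partial\Omega .
\end{equation}
If $\Omega$ is strongly pseudoconvex, $C_*$ depends only on $\rho$ and an
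upper bound for $\|\varphi\|_{C^2}$.
\end{proposition}

\begin{proof}
Fix $\kappa'>\kappa$. The constants $c,C,C_0,C_1$ below depend only on the
quantities allowed for $C_*$. Take normal coordinates at $p$ in which
$\partial_{z_1}$ is a given unit vector of $H_p$. Put
$z''=(z_2,\dots,z_{n-1})$ and $\gamma=\gamma_u(p)$. We suppose that
$u_{1\bar1}(0)\le\ell$, and reach a contradiction for a small $\ell>0$
independent of $u$, $p$ and the unit vector.

By \eqref{eq:upper}, $-C\le\gamma\le\gamma_{\underline v}(p)$. Also
$u_{1\bar1}=\underline v_{1\bar1}-(\gamma_{\underline v}-\gamma)\rho_{1\bar1}$
at $0$. For small $\ell$, it follows that
\[
 |\gamma|\le C,\qquad\cL_{1\bar1}\ge c .
\]
On a strongly pseudoconvex domain, the second bound is automatic, and the
first follows from \eqref{eq:tangential} and $0\le u_{1\bar1}(0)\le1$. The
barrier $\underline v$ is not used again.

We work in a ball $B_r$, whose radius is decreased finitely many times,
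depending on $\kappa'$ and the data but not on $\ell$. Since
$x_n\ge\frac c2|z_1|^2-C|z''|^2-o(|z|^2)$ in $\bar\Omega$,
\begin{equation}\label{eq:t1}
 |z|^2\le C(|z_n|+|z''|^2)\qquad\text{in }\bar\Omega\cap\bar B_r .
\end{equation}
Let $\Phi=\varphi+\gamma\rho$. In the unitary coordinates, the remainder of
its second order Taylor expansion has gradient $o(|z|)$. So this remainder
differs from its value at $(z',0)$ by $o(|z||z_n|)$, and \eqref{eq:kappa}
applies at $(z',0)$. Passing to normal coordinates, we get
\[
 |\Phi-T_2-T_3|\le C\kappa'|z|(|z|^2+|z_n|)\qquad\text{in }\bar B_r .
\]
Here $T_2$ is the second order Taylor polynomial of $\Phi$, and $T_3$ is a
homogeneous cubic. The coefficients of $T_3$ are bounded by a number $K$
which may depend on $\kappa'$, but not on $u$ or $p$. Write
\[
 T_3=\re(k_1z_1^3+k_2z_1|z_1|^2)+O\bigl(K|z|^2(|z''|+|z_n|)\bigr),
\]
and set
\[
 \Pi=T_2+\re(k_1z_1^3)+\cL_{1\bar1}^{-1}\,x_n\re(k_2z_1).
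\]
On $\partial\Omega$ we have $u=\Phi$ and
$x_n=\cL_{1\bar1}|z_1|^2+O(|z||z''|)+o(|z|^2)$. Using
$K|z|^2|z''|\le|z''|^2+K^2|z|^4$ and \eqref{eq:t1}, we obtain, for small $r$,
\begin{equation}\label{eq:t2}
 u\le\Pi+C\kappa'|z||z_n|+C|z''|^2\qquad\text{on }\partial\Omega\cap\bar B_r .
\end{equation}
By \eqref{eq:upper} and \eqref{eq:t1}, for small $r$ we also have
\begin{equation}\label{eq:t3}
 u\le\Phi+C|\rho|\le\Pi+C(|z_n|+|z''|^2)\qquad\text{in }\Omega\cap\bar B_r .
\end{equation}

Now fix $r$, take $C_0\ge1$ with $x_n\le C_0|z|^2$ on
$\partial\Omega\cap\bar B_r$, and let
\[
 W=\Pi+\ell(2C_0|z|^2-x_n)+C_1|z''|^2+C_1\kappa'^2\ell^{-1}|z_n|^2 .
\]
For large $C_1$, \eqref{eq:t2} and the arithmetic--geometric mean inequality
give $u\le W$ on $\partial\Omega\cap\bar B_r$. On
$\Omega\cap\partial B_r$, either $|z_n|\le|z''|^2$, or $|z_n|\ge cr^2$ by
\eqref{eq:t1}. In both cases \eqref{eq:t3} gives $u\le W$, if $C_1$ is large
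and $\ell$ is small in terms of $r$ and $\kappa'$.

The diagonal entries of $\ddb\Pi$ are the constants $\Phi_{j\bar j}(0)$, and
$\Phi_{1\bar1}(0)=u_{1\bar1}(0)\le\ell$. Wherever $\ddb W\ge0$, Hadamard's
inequality therefore gives
\[
 \det\ddb W\le C_*(\ell+\kappa'^2),
\]
and this defines $C_*$. If $\lambda>C_*\kappa^2$, we can choose $\kappa'$
and then $\ell$ so that the right-hand side is less than $\lambda$. Then
$u-W$ has no interior maximum, so $u\le W$ in $\Omega\cap B_r$. This is
impossible, because $u(0)=W(0)$ and $W_{x_n}(0)=u_{x_n}(0)-\ell$.
\end{proof}

\subsection{Elliptic estimates and a determinant inequality}

As in \cite{YW}, we extend the operator to a uniformly elliptic one. Let
$\chi:\RR\to\RR$ be smooth and concave, with $\chi'>0$, and affine near
$\pm\infty$. Then
\[
 \cF(D^2w)=\tr\chi(\ddb w)
\]
is a smooth, concave, uniformly elliptic operator. It equals
$\log\det\ddb w$ if $\chi=\log$ at the eigenvalues of $\ddb w$.

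\begin{lemma}\label{lem:elliptic}
If $g$ has modulus of continuity $C\omega$ on $\bar\Omega$, the problem
$\cF(D^2w)=g$, $w|_{\partial\Omega}=\varphi$, has a unique solution
$w\in C^2(\bar\Omega)$. Its $C^2$ norm and the modulus of continuity of
$D^2w$ are bounded in terms of $\chi$, $\Omega$, $\omega$ and the bounds for
$\varphi$ and $g$. If $\omega(t)\le Ct^\alpha$ for $t\le1$, with
$0<\alpha<1$, then $\|w\|_{C^{2,\alpha}(\bar\Omega)}$ is bounded as well.
\end{lemma}

\begin{proof}
This is the standard perturbation argument \cite{Safonov,Kovats}, which we
recall. It uses two classical facts. First, the problem has a smooth
solution if the domain and data are smooth \cite{Krylov}. Second, let
$\mathcal G$ be concave and uniformly elliptic with $\mathcal G(0)=0$. Let
$w$ be a viscosity solution of $\mathcal G(D^2w)=0$ in the unit ball, or in
the unit half ball with $w=0$ on the flat side. Then the $C^{2,\beta}$ norm
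of $w$ on the ball or half ball of radius $1/2$ is at most $C\sup|w|$, where
$\beta>0$ and $C$ depend only on the dimension and the ellipticity constants
\cite{CC,Krylov,SS}.

Let $w\in C^2(\bar\Omega)$ be a solution and put $m=1+\|w\|_{C^2}$. Let
$\tilde w$ denote $w-\varphi$ in an interior chart or in a $C^{2,\omega}$
chart flattening the boundary. Freezing the coefficients and the lower order
terms at a point $x_0$ gives a concave uniformly elliptic operator $\cF_0$
with
\[
 |\cF_0(D^2\tilde w(x))|\le Cm\,\omega(|x-x_0|).
\]
Consider balls of radius $r$ about $x_0$, or half balls if $x_0$ is on the
boundary. Let $E(r)$ be the infimum of $r^{-2}\sup|\tilde w-P|$ over
quadratic polynomials $P$ with $\cF_0(D^2P)=0$, which vanish on the flat
side in the second case. The solution of $\cF_0=0$ with the same boundary
values as $\tilde w$ differs from $\tilde w$ by at most $Cmr^2\omega(r)$.
Applying the second fact to its difference with $P$ gives
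\begin{equation}\label{eq:excess}
 E(\theta r)\le C\theta^\beta E(r)+C\theta^{-2}m\,\omega(r),
 \qquad0<\theta\le\tfrac12 .
\end{equation}
Fix $0<\beta'<\beta$ and $\theta$ with $C\theta^\beta\le\theta^{\beta'}$. For
a given point, iterate on half balls down to its distance from the boundary,
and on interior balls afterwards. Summing the differences of successive
polynomials gives, for small $r=|z-\zeta|$,
\[
 |D^2w(z)-D^2w(\zeta)|\le Cm\Bigl(r^{\beta'}+\int_0^r\frac{\omega(t)}t\,dt
 +r^{\beta'}\int_r^1\frac{\omega(t)}{t^{1+\beta'}}\,dt\Bigr).
\]
The bracket tends to zero with $r$, so interpolation and the maximum
principle bound $m$. Existence follows by mollifying $\rho,\varphi,g$ and
passing to the limit. Uniqueness follows from the maximum principle.

Once $m$ is bounded, the normalized operators
$X\mapsto\eps^{-1}\cF_0(D^2P+\eps X)$, $0<\eps\le C$, which occur above have
derivatives of every order bounded uniformly on bounded sets. The linear
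Schauder theory improves their $C^{2,\beta}$ estimate to a $C^3$ estimate.
Thus \eqref{eq:excess} holds with $\beta=1$, and we may take $\beta'>\alpha$.
\end{proof}

Each maximum principle below rests on two elementary facts. First, a
symmetric bilinear form $S\le0$ satisfies
\begin{equation}\label{eq:polar}
 S(\xi+\xi',\xi+\xi')=S(\xi-\xi',\xi-\xi')+4S(\xi,\xi')\le4S(\xi,\xi').
\end{equation}
The second is the following.

\begin{lemma}\label{lem:det}
Let $X,Y,Z>0$ and $N\ge0$ be Hermitian matrices, and let $a,\eps\ge0$. If
\[
 (1+a)Y\ge X+N+aZ,\qquad\det Z\ge\det Y,\qquad\det Y\le(1+\eps)\det X,
\]
then $\tr N\le\eps\tr X$. When $a=0$, the matrix $Z$ is not needed.
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\det Y\ge\det(X+N)$. Moreover,
$\det(X+N)/\det X\ge1+\tr(X^{-1}N)\ge1+\tr N/\tr X$.
\end{proof}

\section{Gradient and boundary estimates}\label{sec:boundary}

In this section, we prove an anisotropic gradient bound, and then show that
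the quadratic growth of $u$ at the boundary is small compared with the
maximum of its Hessian.

Throughout Sections~\ref{sec:boundary} and~\ref{sec:global},
$u\in C^2(\bar\Omega)$ solves \eqref{eq:DP}. We assume that there are
$0<\delta\le1$ and a barrier $\underline v$ such that
\begin{equation}\label{eq:standing}
 \begin{gathered}
 \underline v\le u,\quad\ddb\underline v\ge\delta I,\quad
 \|\underline v\|_{C^2}\le1/\delta\qquad\text{on }\{d\le\delta\},\\
 \ddb u(p)\ge\delta I\quad\text{on }H_p\qquad(p\in\partial\Omega).
 \end{gathered}
\end{equation}
The constants $c,C$ depend only on $\Omega$, $\omega$, $\delta$,
$\|\varphi\|_{C^2}$ and $\sup|\log f|$. In particular, they do not depend on
\[
 M=\max\{D^2u(z)(e,e):z\in\bar\Omega,\ |e|=1\}.
\]
By \eqref{eq:levi} and plurisubharmonicity, $M$ is the maximum of the
operator norm of $D^2u$. Comparison with a quadratic polynomial bounds $u$
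from below. Together with \eqref{eq:upper} and \eqref{eq:standing}, this
gives
\begin{equation}\label{eq:C0}
 |u-\varphi|\le Cd\qquad\text{in }\Omega .
\end{equation}

\subsection{A two-point maximum principle}

Given a positive continuous function $\sigma$ on $(0,s_0]$ with
$\int_0^{s_0}\sigma(t)\,dt/t\le1$, define $\mu$ on $[0,s_0]$ by
\begin{equation}\label{eq:mu}
 \mu(0)=0,\qquad\mu'(s)=2-\int_0^s\frac{\sigma(t)}t\,dt .
\end{equation}
Then $1\le\mu'\le2$, $s\le\mu(s)\le2s$ and $\mu''=-\sigma/s$.

\begin{lemma}\label{lem:twopoint}
Let $U$ be a strictly plurisubharmonic $C^2$ function on an open set.
Suppose that $F=\det\ddb U$ satisfies
$F(z)\le(1+\sigma(|z-\zeta|)/(2n))F(\zeta)$ for $0<|z-\zeta|<s_0$. Let
$B=K+A(U-J)$ with constants $K>0$ and $A\ge0$. If $A>0$, assume that
$J\in C^2$ is plurisubharmonic, with $J\le U$, $|DJ|\le K$ and
$\det\ddb J\ge F$. Then
\[
 G(\zeta,z)=U(\zeta)-U(z)-\mu(|\zeta-z|)B(z)
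\]
has no local maximum with $0<|\zeta-z|<s_0$.
\end{lemma}

\begin{proof}
At such a maximum, put $s=|\zeta-z|$ and $e=(\zeta-z)/s$. Varying $z$ in the
direction $e$ gives $U_e(z)=\mu'B-\mu B_e$. Hence
\[
 (1+A\mu)B_e=A(\mu'B-J_e)\ge0 .
\]
The mixed derivative of $G$ in the directions $(e,0)$ and $(0,e)$ is
therefore $\mu''B-\mu'B_e\le-\sigma B/s$. Translating both points together,
we find
\[
 N:=(1+A\mu)D^2U(z)-D^2U(\zeta)-A\mu D^2J(z)\ge0,
\]
and \eqref{eq:polar} gives $N(e,e)\ge4\sigma B/s$. Varying $\zeta$ alone
gives $\Delta U(\zeta)\le4nB/s$. We apply Lemma~\ref{lem:det} to the
Hermitian forms associated with these matrices by \eqref{eq:levi}, and get
\[
 4\sigma B/s\le\tr N\le\frac\sigma{2n}\Delta U(\zeta)\le2\sigma B/s,
\]
a contradiction.
\end{proof}

Apply the lemma to $u$ with $\sigma=2n\omega$ and $A=0$. By \eqref{eq:C0},
for large $K$ we have $G\le0$ when $|\zeta-z|\in\{0,s_0\}$ or when one of
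the points is on $\partial\Omega$. Thus $G\le0$ whenever $|\zeta-z|\le s_0$,
and
\begin{equation}\label{eq:C1}
 |Du|\le C\qquad\text{in }\Omega .
\end{equation}
On strongly pseudoconvex domains, a bound of this kind is due to Chen--Cheng;
see \cite[Proposition~3.1]{HZ}.

\subsection{Rescaling and the anisotropic gradient estimate}

Take normal coordinates at $p\in\partial\Omega$. Subtract from $u$ its
affine Taylor polynomial at $0$. Then apply \eqref{eq:split} to the
quadratic part of the resulting boundary values, and subtract the real part
of the holomorphic polynomial so obtained. Call the result $u^p$. By
\eqref{eq:C1}, $u-u^p$ is a pluriharmonic quadratic polynomial with bounded
coefficients. We have $u^p(0)=0$ and $Du^p(0)=0$. The boundary values
$\psi(\hat z)$ of $u^p$ are bounded in $C^{2,\omega}$, and their second
order Taylor polynomial is the Hermitian form
\[
 \cA(z')=\sum_{j,k<n}u_{j\bar k}(0)z_j\bar z_k,\qquad
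 \delta|z'|^2\le\cA(z')\le C|z'|^2 .
\]

For $0<R\le R_0$, where $R_0$ is a small constant, put
\[
 U(z)=R^{-2}u^p(Rz',R^2z_n),\qquad V=U-\cA(z').
\]
Define $h_R$ and $\psi_R$ from $h$ and $\psi$ by the same scaling, and let
$\tau=x_n-h_R(\hat z)$. Fix $r_0\le1/2$ such that $|Dh_R|\le1/4$ for
$|\hat z|\le r_0$. We work on the box
\[
 Q=\{|\hat z|<r_0,\ 0<\tau<r_0\},\qquad
 \Gamma=\bar Q\cap\{\tau=0\},\qquad\Sigma=\partial Q\setminus\Gamma .
\]
It is convex in the bi-Lipschitz coordinates $(\hat z,\tau)$. We have
$\tau\le2|z|$ on $\bar Q$ and $|z|\ge c$ on $\Sigma$. Let $F=\det\ddb U$, and
let $\omega_R(t)=C\omega(Rt)$ with a suitable fixed $C$. Scaling gives
\begin{gather}
 |D^2(h_R-\cL)|+|D^2(\psi_R-\cA)|\le\omega_R(|\hat z|),\label{eq:r1}\\
 F\le CR^2,\qquad F(z)\le(1+\omega_R(|z-\zeta|))F(\zeta),\label{eq:r2}\\
 |U_{x_n}|+|U_{y_n}|\le C,\qquad|U-\psi_R(\hat z)|\le C\tau .\label{eq:r3}
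\end{gather}
In \eqref{eq:r2}, the Jacobian of the normal coordinates has been included
in $F$.

There is a function $J$ with $\|J\|_{C^2(\bar Q)}\le C$ such that
\begin{equation}\label{eq:J}
 \ddb J\ge cI,\qquad c(\tau+|z|^2)\le U-J\le C(\tau+|z|^2),\qquad
 D_{\hat z}J(0)=0 .
\end{equation}
To see this, let $\underline U$ be the rescaling of $\underline v-(u-u^p)$.
It is bounded in $C^2$, and $0\le U-\underline U\le C\tau$. With
$I_R=\operatorname{diag}(1,\dots,1,R^2)$, we have $\ddb\underline U\ge cI_R$
and $\pm\ddb\tau\le CI_R$. Set
\[
 J=\underline U-\eps_1(2\tau-\tau^2)-\eps_2|z|^2 .
\]
For small $\eps_1$, we get
$\ddb J\ge\frac c2I_R+2\eps_1(\tau_i\tau_{\bar j})-\eps_2I$. Since
$|\tau_n|\ge1/2$ and $|D\tau|\le2$, a small $\eps_2$ gives \eqref{eq:J}. We
decrease $R_0$ so that $\det\ddb J\ge F$.

\begin{proposition}\label{prop:gradient}
For all $p\in\partial\Omega$ and $R\le R_0$, we have $|DU|\le C$ in $Q$.
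\end{proposition}

\begin{proof}
Let $\cN$ be the supremum of $|D_\xi(u-\varphi)(z)|/\sqrt{d(z)}$, taken over
$z\in\Omega$ and unit vectors $\xi\in H_{p'}$, where $p'$ is a boundary point
nearest to $z$. It is finite, since $u\in C^2(\bar\Omega)$ and
$D_\xi(u-\varphi)(p')=0$.

Consider a point of $\Omega$ corresponding to a point of $Q$. There
$d\le CR^2$, and the $z'$ coordinate vectors are within $CR$ of $H_{p'}$.
The function $u^p-(u-\varphi)$ is bounded in $C^2$, and its $z'$ derivatives
vanish at $0$. With \eqref{eq:C1}, this gives $|D_{z'}u^p|\le C(1+\cN)R$. So
\begin{equation}\label{eq:g1}
 |DU|\le C(1+\cN)\qquad\text{in }Q .
\end{equation}

Apply Lemma~\ref{lem:twopoint} on $Q$, with $\sigma=C\omega$, a small fixed
$s_0$, a large fixed $K$, and $A=K(1+\cN)$. By \eqref{eq:r3}, $G\le0$ if
$|\zeta-z|=s_0$ or if one of the points lies on $\Gamma$. If one of them lies
on $\Sigma$, then $|z|\ge c$, and $G\le0$ by \eqref{eq:J} and \eqref{eq:g1}.
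Hence $G\le0$ whenever $|\zeta-z|\le s_0$, and
\[
 |DU(z)|\le2B(z)\le C+C(1+\cN)|z| .
\]

Fix a small $\theta>0$. Given $z_*\in\Omega$ with
$d=d(z_*)\le\theta R_0^2$, let $p$ be a nearest boundary point, and choose
$R^2=d/\theta$. The corresponding point of $Q$ has $z'=0$ and
$|z|\le2\theta$. For a unit vector $\xi\in H_p$, we obtain
\[
 |D_\xi(u-\varphi)(z_*)|\le R\bigl(C+C(1+\cN)\theta\bigr)+Cd .
\]
Using \eqref{eq:C1} at the remaining points, we conclude that
$\cN\le C\theta^{-1/2}+C\theta^{1/2}\cN$. A small $\theta$ gives $\cN\le C$,
and \eqref{eq:g1} completes the proof.
\end{proof}

\subsection{Comparison along Heisenberg translations}

For the rest of this section, we fix $\Lambda\ge1$ and assume that
\begin{equation}\label{eq:Lambda}
 (1+M)R^2\le\Lambda .
\end{equation}
The constants $c,C$ do not depend on $\Lambda$, while $C_\Lambda$ may. We
write $\eps_R$ for any quantity, independent of $u$ and $p$, which tends to
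zero as $R\to0$ with $\Lambda$ fixed. By the Dini condition,
$C_\Lambda\omega_R(1)$ and $C_\Lambda\int_0^1\omega_R(t)\,dt/t$ are such
quantities.

Let $q=\frac\delta4|z|^2+\delta\re z_n^2$. Since
$x_n^2\le2\tau^2+|\hat z|^2/8$ on $\bar Q$,
\begin{equation}\label{eq:q}
 \ddb q=\tfrac\delta4I,\qquad
 \cA-q\ge\tfrac34\delta|\hat z|^2-\tfrac54\delta x_n^2
 \ge\tfrac\delta2|\hat z|^2-3\tau^2 .
\end{equation}
This is the only place where the second line of \eqref{eq:standing} enters.

\begin{lemma}\label{lem:P}
The second derivatives of $U$ in the variables $x_n,y_n$ are bounded by
$C\Lambda$. There is $K_1=K_1(\Lambda)$ such that, for small $R$, the
function $P=U-q+K_1\tau^2$ satisfies
\[
 c|z|^2\le P\le C_\Lambda|z|^2\qquad\text{on }\bar Q .
\]
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:C1}, \eqref{eq:Lambda} and
scaling. At a point of $\Gamma$, differentiation of the boundary condition
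and \eqref{eq:r3} bound $D^2U$ by $C$ on the real tangent space $T\Gamma$.
Let $H\subset T\Gamma$ be the complex tangent space, and let
$\nu\in\CC e_n$ be a unit vector with $i\nu\in T\Gamma$. For a unit vector
$\xi\in H$, we have $i(\xi\pm\nu)\in T\Gamma$. So \eqref{eq:levi} gives
$D^2U(\xi\pm\nu,\xi\pm\nu)\ge-C$, and hence $|D^2U(\xi,\nu)|\le C\Lambda$.
The splitting $\CC^n=H\oplus\CC e_n$ is uniformly transversal. Therefore
$|D^2U|\le C\Lambda$ on $\Gamma$.

Since $DU(0)=0$, we get $|U_{x_n}|\le C\Lambda|\hat z|$ on $\Gamma$.
Integration in $x_n$ and \eqref{eq:r1} give
\[
 |V|\le\eps_R|\hat z|^2+C\Lambda\tau(|\hat z|+\tau)
 \le\tfrac\delta4|\hat z|^2+C\Lambda^2\tau^2 .
\]
The lemma now follows from \eqref{eq:q}.
\end{proof}

For $\eta=(a,t)\in\CC^{n-1}\times\RR$, define the Heisenberg translation
\[
 g_\eta z=\bigl(z'+a,\ z_n+2\cL(z',a)+\cL(a)+it\bigr).
\]
It is a holomorphic affine map with Jacobian one, and it preserves
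$x_n-\cL(z')$. For real $s,s'$, we have
$g_{s\eta}g_{s'\eta}=g_{(s+s')\eta}$. The following estimate is the core of
the paper.

\begin{proposition}\label{prop:heisenberg}
There are $s_0,C>0$, independent of $\Lambda$, with the following property.
If \eqref{eq:Lambda} holds and $R$ is small in terms of $\Lambda$, then
\[
 V(g_\eta z)-V(z)\le C|\eta|\bigl(\tau(z)+|z|^2\bigr)
 +\eps_R|\eta|\bigl(|z|+|\eta|\bigr)
\]
whenever $z,g_\eta z\in\bar Q$ and $|\eta|\le s_0$.
\end{proposition}

\begin{proof}
We choose $K_0$, $s_0$ and $A\ge1$ in this order, independently of
$\Lambda$. We then choose $K_2,K_3$ in terms of $\Lambda$, and finally take
$R$ small. Until the last paragraph of the proof, $c$ and $C$ do not depend
on $s_0,A,K_2,K_3$, and $C_\Lambda$ does not depend on $K_2,K_3$. Put
\[
 \beta(t)=K_0\int_0^{\sqrt t}\omega_R(r)\,dr,\qquad
 \Psi(s)=K_0\int_0^s(s-r)\,\omega_R(r)\,dr,
\]
and define $k$ by
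\[
 k(0)=0,\qquad k'(t)=K_2\int_t^1\frac{\omega_R(r)}r\,dr .
\]
Let $\mu$ be given by \eqref{eq:mu} with
$\sigma(s)=s^{1/4}+K_3\omega_R(\sqrt s)$. This is allowed when $s_0$ is
small and $R$ is small in terms of $K_3$. Set
\[
 B=A(U-J)+\beta(P)+k(\tau).
\]
We claim that
\[
 G(z,\eta)=V(g_\eta z)-V(z)-\mu(|\eta|)B(z)-\Psi(|\eta|)\le0
\]
on the compact set where $z,g_\eta z\in\bar Q$ and $|\eta|\le s_0$. Suppose
that $G$ has a positive maximum at $(z,\eta)$. Write $\zeta=g_\eta z$ and
$s=|\eta|>0$. Note that $|\zeta-z|\le Cs$.

\smallskip\noindent\emph{Step 1. The maximum is interior.}
By \eqref{eq:r1}, each of $h_R-\cL$ and $\psi_R-\cA$ changes by at most
$Cs|z|\omega_R(|z|)+Cs^2\omega_R(s)$ between $\hat z$ and $\hat\zeta$. The
same bound holds for $|\tau(\zeta)-\tau(z)|$, since $g_\eta$ preserves
$x_n-\cL$. Thus \eqref{eq:r3} gives
\[
 V(\zeta)-V(z)\le C\min\{\tau(z),\tau(\zeta)\}
 +Cs|z|\omega_R(|z|)+Cs^2\omega_R(s).
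\]
Lemma~\ref{lem:P} and the concavity of $\omega_R$ give
$\beta(P)\ge cK_0|z|\omega_R(|z|)$ and $\Psi(s)\ge K_0s^2\omega_R(s)/6$. For
large $K_0$, these absorb the last two terms, so neither $z$ nor $\zeta$
lies on $\Gamma$. For $A\ge C/s_0$, \eqref{eq:J} then excludes $s=s_0$. If
$z$ or $\zeta$ lies on $\Sigma$, then $|z|\ge c$ and $B(z)\ge cA$. This is
excluded for large $A$ by Proposition~\ref{prop:gradient}. Hence
$z,\zeta\in Q$ and $0<s<s_0$.

\smallskip\noindent\emph{Step 2. Variation of $\eta$.}
The Hessian of $\eta\mapsto V(g_\eta z)$ at the maximum is at most
$C(1+B/s)$. The map $\eta\mapsto g_\eta z$ parametrizes a level set of
$x_n-\cL$. Its first and second derivatives are bounded, and so is the
inverse of its differential. Since $|DV|\le C$, we obtain
$D^2U(\zeta)\le C(1+B/s)$ on the tangent space of this level set. The same
bound holds for $\ddb U(\zeta)$ on its complex tangent space, which is
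uniformly transversal to $\CC e_n$. As $\ddb U>0$ and
$U_{n\bar n}\le C\Lambda$, it follows that
\begin{equation}\label{eq:h1}
 \Delta U(\zeta)\le C(\Lambda+B/s).
\end{equation}

\smallskip\noindent\emph{Step 3. Variation of $z$.}
The function $\beta$ is concave, because
$\beta'(t)=K_0\omega_R(\sqrt t)/(2\sqrt t)$. By Lemma~\ref{lem:P},
\begin{equation}\label{eq:h2}
 b:=\beta'(P(z))\le C\omega_R(|z|)/|z|\le C\omega_R(\tau)/\tau .
\end{equation}
By \eqref{eq:J} and \eqref{eq:q}, at $z$ we have
\[
 \ddb B\le(A+b)\ddb U-(cA+\tfrac\delta4b)I+(2K_1b\tau+k')\,\ddb\tau
 +(2K_1b+k'')(\tau_i\tau_{\bar j}).
\]
Here $0\le2K_1b\tau+k'\le\eps_R$ and $k''=-K_2\omega_R(\tau)/\tau$. For
$K_2\ge CK_1$ and small $R$, we get
\[
 \ddb B\le(A+b)(\ddb U-cI)-\tfrac12|k''|(\tau_i\tau_{\bar j}).
\]
Let $\tilde U=U\circ g_\eta$, so that $\det\ddb\tilde U(z)=F(\zeta)$. The
functions $V\circ g_\eta-V$ and $\tilde U-U$ differ by an affine function.
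Therefore
\[
 N:=-D_z^2G=D^2U-D^2\tilde U+\mu D^2B\ge0\qquad\text{at }z .
\]
Let $N^{\CC}$ be the Hermitian form associated with $N$ by \eqref{eq:levi},
and put $a=\mu(s)(A+b)$. Then
\[
 (1+a)\,\ddb U\ge\ddb\tilde U+N^{\CC}
 +\tfrac12\mu|k''|(\tau_i\tau_{\bar j})+a\,cI .
\]
For small $R$, we have $c^n\ge F$. Also $|D\tau|\ge1$ and
$\Delta\tilde U(z)\le C\Delta U(\zeta)$. Lemma~\ref{lem:det},
\eqref{eq:r2} and \eqref{eq:h1} now give
\begin{equation}\label{eq:h3}
 \tr N+\tfrac12K_2\,s\,\frac{\omega_R(\tau)}\tau
 \le C\omega_R(s)(\Lambda+B/s).
\end{equation}

Suppose that $B\le As$. Then $\tau\le Cs$ by \eqref{eq:J}, and
\eqref{eq:h3} yields $cK_2\le C(\Lambda+A)$. This is false for large $K_2$.
Thus $B>As$. By \eqref{eq:J} and \eqref{eq:h3},
\begin{equation}\label{eq:h4}
 B\ge cA(s+|z|^2),\qquad\tr N\le C\Lambda\,\omega_R(s)B/s .
\end{equation}

\smallskip\noindent\emph{Step 4. Variation along the orbit.}
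Let $e=\eta/s$ and $z_t=g_{te}z$, so that $z_0=z$ and $z_s=\zeta$. Let $T$ be
the velocity of $z_t$ at $t=0$. The function
\[
 \bar G(t_1,t_2)=G(z_{t_2},(t_1-t_2)e)
 =V(z_{t_1})-V(z_{t_2})-\mu(t_1-t_2)B(z_{t_2})-\Psi(t_1-t_2)
\]
has a local maximum at $(s,0)$. Since $D_zG=0$, \eqref{eq:polar} gives
\begin{equation}\label{eq:h5}
 N(T,T)=-(\partial_1+\partial_2)^2\bar G\ge-4\partial_1\partial_2\bar G
 =4\bigl(\sigma B/s+\mu'\,TB-\Psi''\bigr).
\end{equation}

We need a lower bound for $TB$. The $x_n$ component of $T$ is $O(|z|)$, so
$|TJ|+|T\tau|\le C|z|$. Using $U=V+\cA$ and \eqref{eq:h2}, we find
\[
 |TB-(A+b)\,TV|\le CA|z|+C_\Lambda\omega_R(|z|).
\]
The equation $\partial_2\bar G=0$ reads $TV=\mu'B+\Psi'-\mu\,TB$. So
$TV>0$ whenever $TB<0$. In every case,
\[
 TB\ge-CA|z|-C_\Lambda\omega_R(|z|).
\]
By \eqref{eq:h4} and the concavity of $\omega_R$,
\[
 A|z|\le C\sqrt s\,\frac Bs,\qquad
 \omega_R(|z|)+\Psi''(s)\le C\omega_R(\sqrt s)\Bigl(1+\frac{|z|}{\sqrt s}\Bigr)
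 \le C\omega_R(\sqrt s)\frac Bs .
\]
Choose $s_0$ so small that the multiples of $\sqrt s$ arising here are at
most $s^{1/4}/2$, and take $K_3$ large. Then \eqref{eq:h5} gives
$N(T,T)\ge2\sigma B/s$. Since $|T|\le C$, we obtain
$\tr N\ge cK_3\omega_R(s)B/s$. For large $K_3$, this contradicts
\eqref{eq:h4}.

Thus $G\le0$. The proposition follows, because
$B\le CA(\tau+|z|^2)+\eps_R|z|$ and $\Psi(s)\le\eps_Rs^2$, and $A$ does not
depend on $\Lambda$.
\end{proof}

\subsection{Quadratic growth at the boundary}

Let $M_0$ be the least number such that
\begin{equation}\label{eq:M0}
 |u(z)-u(p)-Du(p)\cdot(z-p)|\le M_0|z-p|^2
 \qquad(p\in\partial\Omega,\ z\in\bar\Omega).
\end{equation}

\begin{proposition}\label{prop:boundary}
There is a constant $C$, and for each $\Lambda\ge1$ there is a constant
$C_\Lambda$, such that
\[
 M\ge C_\Lambda\quad\Longrightarrow\quad M_0\le C(1+M)/\Lambda .
\]
\end{proposition}

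\begin{proof}
Take $R^2=\Lambda/(1+M)$. If $M$ is large in terms of $\Lambda$, then $R$ is
as small as we need. Fix $p$, and put $v(t)=U(te_n)=V(te_n)$ for
$0\le t\le r_0$. Then $v(0)=v'(0)=0$ and $|v'|\le C$.

Let $z\in\bar Q$ be near $0$, and put $t=x_n-\cL(z')$. By \eqref{eq:r1},
$|t-\tau|\le\eps_R|\hat z|^2$. If $t\ge0$, we apply
Proposition~\ref{prop:heisenberg} twice, using $z=g_{\hat z}(te_n)$ and
$te_n=g_{-\hat z}z$. This gives
\[
 |V(z)-v(\tau)|\le C|\hat z|\tau+(C|z|+\eps_R)|z|^2 .
\]
If $t<0$, then $\tau\le\eps_R|\hat z|^2$, and the same bound follows from
\eqref{eq:r1} and \eqref{eq:r3}. Hence there is $r_1>0$, independent of
$\Lambda$, such that
\begin{equation}\label{eq:b1}
 |V(z)-v(\tau)|\le\tfrac\delta4|\hat z|^2+C\tau^2
 \qquad(|\hat z|\le r_1,\ 0\le\tau\le r_1).
\end{equation}

Let $m(r)=v(r)/r$. We claim that there are $c_0,r_2,C_1>0$, independent of
$\Lambda$, such that
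\begin{equation}\label{eq:b2}
 |m(r/2)-m(r)|\le C_1r\qquad\text{if }0<r\le r_2\text{ and }|m(r)|\le c_0 .
\end{equation}
On $Q_r=\{|\hat z|<r_1,\ 0<\tau<r\}$, consider
\[
 W_-=U-m(r)\tau-q,\qquad W_+=U-m(r)\tau-K|\hat z|^2+K'\tau^2 .
\]
Take $K$ so large that $\cA+\frac\delta4|\hat z|^2\le(K-1)|\hat z|^2$. Then
take $K'$ large and $r_2$ small, so that $\Delta W_+>0$ in $Q_r$; here we use
$\Delta U>0$ and $|D\tau|\ge1$. For small $c_0$, we have
$\ddb(m(r)\tau+q)\ge\frac\delta8I$. Since $F<(\delta/8)^n$ for small $R$, the
function $W_-$ has no interior minimum. By \eqref{eq:b1} and \eqref{eq:q},
\[
 \begin{aligned}
 W_-&\ge v(\tau)-m(r)\tau+\tfrac\delta4|\hat z|^2-C\tau^2,\\
 W_+&\le v(\tau)-m(r)\tau-|\hat z|^2+C\tau^2 .
 \end{aligned}
\]
The function $v(\tau)-m(r)\tau$ vanishes at $\tau=0$ and $\tau=r$, and is
$O(r)$ in between. For small $r_2$, we therefore have $W_-\ge-Cr^2$ and
$W_+\le Cr^2$ on $\partial Q_r$, and hence in $Q_r$. Evaluation at
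$\frac r2e_n$ proves \eqref{eq:b2}.

Recall that $m(r)\to0$ as $r\to0$. If $|m|\le c_0$ on $(0,r]$, summing
\eqref{eq:b2} over the radii $2^{-j}r$ gives $|m(r)|\le2C_1r$. Decrease
$r_2$ so that $2C_1r_2<c_0$. By continuity, $|m(r)|\le2C_1r$ then holds for
all $r\le r_2$. With \eqref{eq:b1}, we conclude that
\[
 |U(z)|\le C|z|^2\qquad(z\in\bar Q,\ |z|\le c).
\]
Scaling back gives $|u^p(z)|\le CR^{-2}|z|^2$ for $|z|\le cR^2$. Since
$u-u^p$ is bounded in $C^2$ in the original coordinates, the left-hand side
of \eqref{eq:M0} is at most $CR^{-2}|z-p|^2$ for $|z-p|\le cR^2$. For the
remaining $z$, the same bound follows from \eqref{eq:C1}. Thus
$M_0\le CR^{-2}$.
\end{proof}

\section{The global Hessian estimate}\label{sec:global}

In this section, we bound $M$ linearly in terms of $M_0$ and combine this
with Proposition~\ref{prop:boundary}. The proof is a version, for second
divided differences, of the three-point method of \cite{HLT1,HLT2}.

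\begin{proposition}\label{prop:threepoint}
We have $M\le C(1+M_0)$.
\end{proposition}

\begin{proof}
Any two points of $\bar\Omega$ are joined in $\bar\Omega$ by a path of length
comparable to their distance. Hence
\begin{equation}\label{eq:taylor}
 |u(\zeta)-u(z)-Du(z)\cdot(\zeta-z)|\le CM|\zeta-z|^2
 \qquad(z,\zeta\in\bar\Omega).
\end{equation}
Fix $s_0\le1$ with $n\int_0^{s_0}\omega(t)\,dt/t\le1/16$. Consider collinear
triples $\zeta_j=z+t_je\in\bar\Omega$, $j=1,2,3$, where $|e|=1$ and
\[
 a=t_2-t_1\in(0,s_0],\qquad b=t_3-t_2\in(0,s_0],\qquad\ell=a+b .
\]
The segment through them need not lie in $\bar\Omega$. The second divided
difference
\[
 S=\frac1\ell\Bigl(\frac{u(\zeta_3)-u(\zeta_2)}b
 -\frac{u(\zeta_2)-u(\zeta_1)}a\Bigr)
\]
is bounded, by \eqref{eq:taylor}. For $\eps>0$, put
\[
 \vartheta(t)=nM\int_0^t\frac{\omega(r)}r\,dr+\eps\log t,\qquad
 G=S+\vartheta(a)+\vartheta(b).
\]
Because of the logarithm, $G$ attains its maximum. Note that $\vartheta'$ is
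nonincreasing and $t\vartheta'(t)$ is nondecreasing.

We first show that, at the maximum, either $\max\{a,b\}=s_0$ or some
$\zeta_j$ lies on $\partial\Omega$. Suppose not. By symmetry, assume
$b\le a$. Let subscripts denote derivatives in $t_1,t_2,t_3$. The product
$(t_i-t_j)S$ is the sum of a function independent of $t_i$ and a function
independent of $t_j$. Therefore $(t_i-t_j)S_{ij}=S_i-S_j$ for $i\ne j$. At
the maximum,
\[
 S_1=\vartheta'(a),\qquad S_2=\vartheta'(b)-\vartheta'(a),\qquad
 S_3=-\vartheta'(b).
\]
It follows that $G_{13}=-(\vartheta'(a)+\vartheta'(b))/\ell$ and
\[
 G_{23}=\frac{\vartheta'(a)-2\vartheta'(b)}b-\vartheta''(b)
 \le\frac{\vartheta'(a)-\vartheta'(b)}b
 \le\frac{\vartheta'(a)-\vartheta'(b)}\ell .
\]
Translating the three points together gives
\[
 N:=D^2u(\zeta_2)-\frac b\ell D^2u(\zeta_1)-\frac a\ell D^2u(\zeta_3)
 =-ab\,D_z^2G\ge0 .
\]
By \eqref{eq:polar}, applied to $\partial_1+\partial_2$ and $\partial_3$,
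\begin{equation}\label{eq:gain}
 N(e,e)\ge-4ab\,(G_{13}+G_{23})\ge\frac{8ab\,\vartheta'(b)}\ell
 \ge4b\,\vartheta'(b)>4nM\omega(b).
\end{equation}
On the other hand, let
$X=\frac b\ell\ddb u(\zeta_1)+\frac a\ell\ddb u(\zeta_3)$. The concavity of
$\log\det$ and \eqref{eq:ratio} give
\[
 \frac{f(\zeta_2)}{\det X}\le(1+\omega(a))^{b/\ell}(1+\omega(b))^{a/\ell}
 \le1+\frac b\ell\omega(a)+\frac a\ell\omega(b)\le1+2\omega(b).
\]
Since $\Delta u\le2nM$, Lemma~\ref{lem:det} yields $\tr N\le4nM\omega(b)$.
This contradicts \eqref{eq:gain}.

In either of the remaining cases, we can subtract an affine function from
$u$ to get a function $w$ with
\[
 |w|\le C(1+M_0)\ell^2\qquad\text{on }\bar\Omega\cap\bar B_\ell(\zeta_2).
\]
Indeed, we take $w=u$ if $\max\{a,b\}=s_0$, and otherwise use \eqref{eq:M0}
at the boundary point. The value of $S$ is unchanged. Assume again that
$b\le a$, and let $0<\theta<1$. The set $\Omega\cap B_{\theta\ell}(\zeta_2)$
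contains a ball of radius $c\theta\ell$, so \eqref{eq:taylor} gives
\[
 |Dw(\zeta_2)|\le C\bigl((1+M_0)/\theta+\theta M\bigr)\ell .
\]
The same bound holds for $|w(\zeta_3)-w(\zeta_2)|/b$. This is immediate if
$b\ge\theta\ell$, and follows from \eqref{eq:taylor} otherwise. Since
$a\ge\ell/2$, we obtain $S\le C(1+M_0)/\theta+C\theta M$ at the maximum.

For every admissible triple, it follows that
\[
 S+\eps\log(ab)\le\max G\le C(1+M_0)/\theta+C\theta M+M/8 .
\]
Let $\eps\to0$, and then shrink the triple to an interior point $z$, so that
$S\to\frac12D^2u(z)(e,e)$. Choosing $C\theta\le1/8$ proves the proposition.
\end{proof}

\begin{theorem}\label{thm:apriori}
Let $u\in C^2(\bar\Omega)$ solve \eqref{eq:DP} and satisfy
\eqref{eq:standing}. Then
\[
 \|u\|_{C^2(\bar\Omega)}\le C,\qquad C^{-1}I\le\ddb u\le CI .
\]
For data as in Theorem~\ref{thm:main}, we also have
$\|u\|_{C^{2,\alpha}(\bar\Omega)}\le C$.
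\end{theorem}

\begin{proof}
By Propositions~\ref{prop:boundary} and~\ref{prop:threepoint}, either
$M\le C_\Lambda$ or $M\le C+C(1+M)/\Lambda$, with $C$ independent of
$\Lambda$. Taking $\Lambda=2C$ bounds $M$. The equation then bounds $\ddb u$
from below. Thus $\cF(D^2u)=\log f$ for a fixed choice of $\chi$, and
Lemma~\ref{lem:elliptic} gives the last assertion.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In this section, we construct classical solutions by a continuity method,
deduce the results of Section~\ref{sec:intro}, and give three examples.

\begin{proposition}\label{prop:continuity}
Let $\underline u\in C^{2,\omega}(\bar\Omega)$ be plurisubharmonic, with
$\det\ddb\underline u\ge f$ and $\underline u=\varphi$ on $\partial\Omega$.
Let $\mathcal S$ be the set of plurisubharmonic $w\in C^2(\bar\Omega)$ with
\[
 w\ge\underline u,\qquad\det\ddb w\ge f,\qquad w|_{\partial\Omega}=\varphi .
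\]
If all members of $\mathcal S$ satisfy \eqref{eq:nondeg} with a common
$\delta>0$, then \eqref{eq:DP} has a solution in $C^2(\bar\Omega)$. For data
as in Theorem~\ref{thm:main}, it lies in $C^{2,\alpha}(\bar\Omega)$.
\end{proposition}

\begin{proof}
The densities $f_t=(1-t)\det\ddb\underline u+tf$, $0\le t\le1$, have common
positive bounds and a common modulus $C\omega$. By comparison, any
$C^2(\bar\Omega)$ solution of \eqref{eq:DP} with density $f_t$ belongs to
$\mathcal S$. By Theorem~\ref{thm:apriori}, the eigenvalues of its complex
Hessian lie in an interval $[a,b]\subset(0,\infty)$ independent of $t$.

Choose $\chi=\log$ on $[a/2,2b]$. Let $w_t$ be the solution of
$\cF(D^2w_t)=\log f_t$ given by Lemma~\ref{lem:elliptic}. By compactness and
uniqueness, $t\mapsto w_t$ is continuous into $C^2(\bar\Omega)$. The set of
$t$ for which all eigenvalues of $\ddb w_t$ lie in $(a/2,2b)$ on
$\bar\Omega$ is open. It coincides with the set for which they lie in
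$[a,b]$, so it is closed. It contains $0$, since $w_0=\underline u$. Hence
$w_1$ solves \eqref{eq:DP}. The last assertion follows from
Lemma~\ref{lem:elliptic}.
\end{proof}

The following three proofs apply to a general Dini modulus, and so they also
prove Theorem~\ref{thm:dini}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u\in C^2(\bar\Omega)$, then $u$ itself is a barrier. Conversely, assume
\eqref{eq:trap}, and let $\underline u$ be given by Lemma~\ref{lem:sub} with
$v=u$. By comparison, each $w\in\mathcal S$ satisfies
$\underline u\le w\le u\le\overline v$ near $\partial\Omega$. So
\eqref{eq:convex} gives \eqref{eq:nondeg} uniformly on $\mathcal S$.
Proposition~\ref{prop:continuity} produces a classical solution, which equals
$u$ by uniqueness. By \eqref{eq:trap} and \eqref{eq:convex}, $u$ satisfies
\eqref{eq:standing} with the number $\delta$ in the statement, which we may
assume to be at most one. The estimate follows from
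Theorem~\ref{thm:apriori}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
In (1), a classical solution serves as both barriers. Conversely, apply
Lemma~\ref{lem:sub} with $v=\underline v$. Each $w\in\mathcal S$ satisfies
$\underline u\le w\le\overline v$, so Proposition~\ref{prop:continuity}
applies. In (2), choose a strictly plurisubharmonic defining function $\rho$.
Then $\underline v=A\rho$ and $\overline v=A^{-1}\rho$ satisfy the condition
in (1), for $A$ large in terms of $\Omega$ and $\sup|\log f|$. The estimate
follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The subsolution $v$ is a barrier. Let $\underline u$ be given by
Lemma~\ref{lem:sub} with $\underline v=v$. Near $\partial\Omega$, all members
of $\mathcal S$ lie above a barrier depending only on $\rho,\varphi,v$.
Proposition~\ref{prop:tangential}, with $\lambda=\min f$, verifies the
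hypothesis of Proposition~\ref{prop:continuity}. If $\Omega$ is strongly
pseudoconvex, we obtain $v$ by adding a large multiple of a strictly
plurisubharmonic defining function to $\varphi$. The dependence of $C_*$ is
given by Proposition~\ref{prop:tangential}.
\end{proof}

In the first two examples, $\Omega$ is the ball $\{|z|^2<2x_n\}$ and
$\rho=|z|^2-2x_n$.

\begin{example}\label{ex:sharp}
This is a complex version of Wang's examples \cite{XW}. For $0<\eps\le1$, let
\[
 u=\eps\,(x_n+|z_1|^2)^{3/2}+\sum_{1<j<n}|z_j|^2 .
\]
Then $u$ is plurisubharmonic in $\Omega$, and
$\det\ddb u=\eps^2\cdot\frac32\cdot\frac34\cdot\frac14=\frac9{32}\eps^2$. Its
boundary values are those of the $C^{2,1}$ function
\[
 \varphi=\eps\,\bigl(\tfrac12|z|^2+|z_1|^2\bigr)^{3/2}+\sum_{1<j<n}|z_j|^2 .
\]
Since $u(te_n)=\eps t^{3/2}$, the solution is not in $C^{1,1}(\bar\Omega)$.
So \eqref{eq:trap} does not follow from the other hypotheses of
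Theorem~\ref{thm:main}. Here $\kappa=c_n\eps$ with $c_n<\infty$, and $c_n>0$
by Theorem~\ref{thm:existence}. Thus $f$ is a fixed multiple of $\kappa^2$,
while $\|\varphi\|_{C^2}$ stays bounded. This shows that
\eqref{eq:threshold} is sharp up to the constant.
\end{example}

\begin{example}\label{ex:rough}
The restriction of $\varphi=|z_n|^{2+\alpha}$ to $\partial\Omega$ is in no
H\"older class better than $C^{2,\alpha}$. Nevertheless $\kappa=0$. To see
this, let $p\in\partial\Omega$, $t=|p_n|$ and $\xi\in H_p$ with $|\xi|\le1$.
Then $|\xi_n|\le|p'||\xi|\le\sqrt{2t}\,|\xi|$, and we may assume $t>0$. If
$|\xi_n|\le t/2$, the remainder of the third order Taylor expansion is at
most $Ct^{\alpha-2}|\xi_n|^4\le C|\xi|^4$. Otherwise $t\le8|\xi|^2$, and both
$\varphi(p+\xi)$ and its third order Taylor polynomial are $O(|\xi|^4)$. By
Theorem~\ref{thm:existence}, the solution is in $C^{2,\alpha}(\bar\Omega)$
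for every positive $f\in C^\alpha(\bar\Omega)$.
\end{example}

\begin{example}
As for the Laplacian, continuity of $f$ is not enough in
Theorem~\ref{thm:dini}. Let $\eta$ be smooth on $(0,\infty)$, equal to
$\log\log(1/r)$ near $0$, and zero for $r\ge1/2$. On the unit ball, put
$u=|z|^2-1+\eps\,\eta(|z|)\re z_1^2$. Near the origin,
$\ddb u=I+O(\eps/\log(1/|z|))$. For small $\eps>0$, the function $u$ solves
\eqref{eq:DP} with $\varphi=0$ and a continuous positive $f$, but $D^2u$ is
unbounded.
\end{example}

\end{document}
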